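\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def \P {\mathbb{P}}
\def \C {\mathbb{C}}
\def \O {\mathcal{O}}
\def \PP {\mathcal{P}}
\def \ge {\geqslant}
\def \le {\leqslant}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\title{Planes on threefold hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a hypersurface of degree $d\ge 3$ in $\P^4$ that has isolated
singularities and is not a cone contains at most $5d(d-2)$ planes.
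Equality holds exactly for the Segre cubic and the Burkhardt quartic.
In particular, the maximal number of planes on a nodal, or terminal,
quartic threefold is $40$.
\end{abstract}

\maketitle

\section{Introduction}

Counting linear subspaces on a hypersurface of given degree is an old problem
of projective geometry, and sharp answers are rare.
A smooth cubic surface contains $27$ lines. A smooth quartic surface contains
at most $64$ lines (see~\cite{Segre} and~\cite{RamsSchuett-quartic}),
and a smooth cubic fourfold contains at most $405$ planes (see~\cite{DIO};
for fourfolds of large degree see~\cite{BeheshtiMukhopadhyay}).
By the Lefschetz theorem a smooth hypersurface of degree $d\ge 2$ in $\P^4$
contains no planes. Singular ones may contain many, and this is
the simplest way for a threefold to be non-factorial.
Thus one wants to know how many planes can lie on a hypersurface of degree $d$
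in $\P^4$ with isolated singularities. For a cone this is just the question
about lines on its base, so we exclude cones.

There are two famous examples. Both are \emph{nodal}, that is, all their
singular points are ordinary double points, or \emph{nodes}.
Let $\sigma_i$ be the elementary symmetric polynomials in the coordinates
of $\P^5$. The \emph{Segre cubic} $\sigma_1=\sigma_3=0$ has $10$ nodes and
contains $15$ planes (see~\cite{Dolgachev}). The \emph{Burkhardt quartic}
$\sigma_1=\sigma_4=0$ has $45$ nodes and contains $40$ planes
(see~\cite{Baker}).

Singular cubic threefolds are well understood by classical methods.
For $d\ge 4$ the upper bounds that we know of come from a general
hyperplane section. It is a smooth surface on which different planes cut out
different lines, so one can use the following.

\begin{theorem}[see~\cite{RamsSchuett-quartic}, \cite{RamsSchuett-quintic},
\cite{BauerRams}]\label{theorem:lines}
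A smooth surface of degree $d\ge 3$ in $\P^3$ contains at most
$11d^2-30d+18$ lines. It contains at most $64$ lines if $d=4$,
and at most $127$ lines if $d=5$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{maintheorem}
Let $X\subset\P^4$ be a hypersurface of degree $d\ge 3$ with isolated
singularities. Assume that $X$ is not a cone. Then $X$ contains at most
$$5d(d-2)$$
planes. Equality holds if and only if $X$ is projectively equivalent
to the Segre cubic or to the Burkhardt quartic.
\end{theorem}

Terminal threefold singularities are isolated, and the vertex of a quartic cone
is not terminal. So for quartics we get a complete answer.

\begin{corollary}\label{corollary:quartic}
The maximal number of planes on a quartic threefold with terminal
singularities is $40$, and it is attained only by the Burkhardt quartic.
The same holds for nodal quartic threefolds.
\end{corollary}

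Theorem~\ref{maintheorem} cannot be obtained from any improvement of
Theorem~\ref{theorem:lines}, since there are smooth surfaces with more than
$5d(d-2)$ lines (see Example~\ref{example:cones}). The bound has the right
order of growth (see Example~\ref{example:polygon}). For $d\ge 5$ it is not
attained, and we do not determine the exact maximum in these degrees.

To prove Theorem~\ref{maintheorem} we fix one plane $\Pi\subset X$.
The hyperplanes through $\Pi$ define a pencil of curves of degree $d-1$
on $\Pi$, and every other plane of $X$ meets $\Pi$. The planes that meet it in
a line give linear components of members of the pencil. Those that
meet it in a point are controlled by the inflections of a general member.
The facts about plane curves needed for this are proved in
section~\ref{section:auxiliary}, and the theorem is proved in
section~\ref{section:planes}. Section~\ref{section:examples} contains examples.

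We work over $\C$ throughout.

\section{Auxiliary statements about plane curves}\label{section:auxiliary}

For a ternary form $f$ of degree $e\ge 2$ we denote by $\Hess(f)$ the
determinant of its matrix of second derivatives; this is a form of degree
$3(e-2)$. The local intersection number at $p$ of the curves $f=0$ and $g=0$ is
denoted by $I_p(f,g)$. We use the same letter for a form and for its
dehomogenization. For a function $\phi(x,y)$ put
$$
Q(\phi)=\phi_{xx}\phi_y^2-2\phi_{xy}\phi_x\phi_y+\phi_{yy}\phi_x^2.
$$
Euler's formula gives, in a standard affine chart,
\begin{equation}\label{eq:Hess}
\Hess(f)=-(e-1)^2Q(f)\quad\text{at the points where } f=0.
\end{equation}
The Leibniz rule gives, for any function $g$,
\begin{equation}\label{eq:unit}
Q(g\phi)=g^3Q(\phi)\quad\text{at the points where } \phi=0.
\end{equation}

The next lemma is a form of the classical local computation behind the
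Pl\"ucker formulas.

\begin{lemma}\label{lemma:branch}
Let $C=\{f=0\}$ be a reduced plane curve of degree $e\ge 2$, and let $x,y$ be
affine coordinates centered at $p\in C$. Let $\gamma$ be a branch of $C$ at $p$
that is not contained in a line. Then neither $\Hess(f)$ nor $xf_x+yf_y$
vanishes identically on $\gamma$, and
$$
\ord_\gamma(xf_x+yf_y)\le\ord_\gamma\Hess(f)+
\begin{cases}
2&\text{if $C$ is smooth at $p$},\\
0&\text{if $C$ is singular at $p$}.
\end{cases}
$$
\end{lemma}
\begin{proof}
Let $s\mapsto(x(s),y(s))$ be the normalization of $\gamma$. After a linear
change of coordinates we have $\ord x(s)=a$ and $\ord y(s)=b$ with
$1\le a<b<\infty$. Since $f_xx'+f_yy'=0$ and $C$ is reduced, there is
a nonzero meromorphic germ $h(s)$ such that
$$(f_x,f_y)=h\cdot(y',-x')$$
along $\gamma$. Differentiating the relation $f_xx'+f_yy'=0$, we get
$$
f_{xx}x'^2+2f_{xy}x'y'+f_{yy}y'^2=-f_xx''-f_yy''=h\cdot(x'y''-x''y').
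$$
Hence along $\gamma$
$$
xf_x+yf_y=h\cdot(xy'-x'y),\qquad Q(f)=h^3\cdot(x'y''-x''y').
$$
Put $c=\ord h$. Using~\eqref{eq:Hess}, we obtain
$$
\ord_\gamma(xf_x+yf_y)=c+a+b-1,\qquad \ord_\gamma\Hess(f)=3c+a+b-3.
$$
Both numbers are finite, and their difference is $2-2c$.

If $C$ is smooth at $p$, then $c=0$. If $C$ is singular at $p$, then $f_y$
vanishes at $p$. So $c+a-1=\ord_\gamma f_y\ge a$, which gives $c\ge 1$.
\end{proof}

\begin{corollary}\label{corollary:lines-through-points}
Let $S\subset\P^3$ be a possibly reducible surface of degree $e\ge 2$.
Assume that a plane $\Pi$ cuts out on $S$ a reduced curve $C$ that contains no
lines. Let $\Sigma\subset C$ be a finite set. Then at most
$$3e(e-2)+2|\Sigma|$$
lines on $S$ meet $\Sigma$.
\end{corollary}
\begin{proof}
Let $p\in\Sigma$. Choose affine coordinates $x,y,u$ centered at $p$ with
$\Pi=\{u=0\}$. Let $G$ be the equation of $S$, so that $f=G(x,y,0)$ is the
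equation of $C$. Every line on $S$ through $p$ is contained in the scheme
$$Z=\{G=xG_x+yG_y+uG_u=0\}.$$
The length of $\O_{Z,p}/(u)$ equals $I_p(f,xf_x+yf_y)$, which is finite by
Lemma~\ref{lemma:branch}. So near $p$ the scheme $Z$ is a complete intersection
curve that meets $\Pi$ properly. Each irreducible component of $Z$ through $p$
contributes at least $1$ to this length. Summing the inequalities of
Lemma~\ref{lemma:branch} over the branches of $C$ at $p$, we see that
the number of lines on $S$ through $p$ is at most
$$I_p(f,xf_x+yf_y)\le I_p(f,\Hess(f))+2.$$
By the same lemma $\Hess(f)$ vanishes on no component of $C$. It remains to sum
over $p\in\Sigma$ and to apply B\'ezout's theorem.
\end{proof}

Now let $\PP$ be a pencil of plane curves of degree $e\ge 2$ without fixed
components. A line $l$ is contained in at most one member of $\PP$.
Let $m(l)$ be its multiplicity in this member, and let $m(l)=0$ if there is no
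such member. Put
$$v(\PP)=\sum_l m(l).$$
We call $\PP$ \emph{degenerate} if there is a point $p$ such that every
member of $\PP$ is a union of lines through $p$.

We bound $v(\PP)$ by means of the curve of inflection points of the members
of $\PP$. This is the standard way to count invariant lines of a foliation
(see~\cite{Pereira}). For pencils that come from line arrangements
an inequality of this kind goes back to~\cite{LibgoberYuzvinsky}.

Let $A$ and $B$ be forms that span $\PP$. Put
$$
\Phi(q)=\Hess\big(B(q)A-A(q)B\big)(q),
$$
where $A(q)$ and $B(q)$ are treated as constants when the Hessian is computed.
Then $\Phi$ is a form in $q$ of degree $3e+3(e-2)=6e-6$. Up to a nonzero
constant it depends neither on the choice of $A$ and $B$ nor on the coordinates.
Let $\phi=A/B$. Since $B(q)A-A(q)B=B(q)B\cdot(\phi-\phi(q))$,
formulas~\eqref{eq:Hess} and~\eqref{eq:unit} give
\begin{equation}\label{eq:Phi}
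\Phi=-(e-1)^2B^6Q(\phi)
\end{equation}
at the points of an affine chart where $B\neq 0$.

\begin{lemma}\label{lemma:pencil}
Assume that $\PP$ is not degenerate. Then $v(\PP)\le 6e-6$. If equality holds,
then $m(l)\le 1$ for all $l$, and $\Phi$ is, up to a nonzero constant,
the product of the equations of the lines with $m(l)=1$.
\end{lemma}
\begin{proof}
Suppose that $\Phi=0$. Then $\Hess(f)$ vanishes on $\{f=0\}$ for every member
$f$ of $\PP$. A general member is reduced by Bertini's theorem, and so it is
a union of lines by Lemma~\ref{lemma:branch}. Each of these lines meets the
other members, and hence contains a base point. Thus $\phi$ is constant on
infinitely many lines through some base point $p$. In affine coordinates
centered at $p$ this gives $x\phi_x+y\phi_y=0$, so $\phi$ is a ratio of two
coprime binary forms in $x$ and $y$. Since $A$ and $B$ are coprime, they are
themselves binary forms in $x$ and $y$. So $\PP$ is degenerate, a contradiction.

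Hence $\Phi\neq 0$. Let $l=\{y=0\}$ be a line with $m=m(l)\ge 1$. We may assume
that $y^m$ divides $A$. Near a general point of $l$ the functions $\phi$,
$\phi_x$ and $\phi_{xx}$ vanish along $l$ to order at least $m$, the functions
$\phi_y$ and $\phi_{xy}$ to order at least $m-1$, and $\phi_{yy}$ to order at
least $m-2$. By~\eqref{eq:Phi} the form $\Phi$ is divisible by $y^{3m-2}$.
Therefore
$$
v(\PP)\le\sum_{m(l)\ge 1}(3m(l)-2)\le\deg\Phi=6e-6,
$$
and both assertions follow.
\end{proof}

\begin{lemma}\label{lemma:extremal-pencil}
Assume that $\PP$ has $e^2$ distinct base points and $v(\PP)=6e-6$.
Then $e=2$ or $e=3$, and each base point lies on exactly $e+1$ lines
contained in members of $\PP$.
\end{lemma}
\begin{proof}
Any two members meet transversally, so every member is smooth at the base
points. The pencil is not degenerate, since it has more than one base point.

We claim that a member that contains a line is a union of lines. Otherwise
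some member, say $C=\{A=0\}$, contains a line and an irreducible curve of
higher degree. Let $q$ be a common point of these two components, and put
$n=\mult_qC\ge 2$. Then $q$ is not a base point, so $C$ is the only member
through $q$. By Lemma~\ref{lemma:pencil} the multiplicity of $\Phi$ at $q$
is the number of lines in $C$ through $q$, which is at most $n-1$.
On the other hand, $\phi$ has multiplicity $n$ at $q$, and~\eqref{eq:Phi} gives
$$\mult_q\Phi\ge 3n-4\ge n.$$
This contradiction proves the claim.

Thus the $6e-6$ lines form $k$ members of $\PP$, each of them a union of $e$
distinct lines. Every base point lies on exactly one line of each of these
members. The equality $ke=6e-6$ leaves the possibilities
$$(e,k)=(2,3),\quad (3,4),\quad (6,5).$$

Suppose that $(e,k)=(6,5)$. Two lines from different members meet in exactly one
point, and this is a base point. Use the lines of the first two members as the
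rows and the columns of a $6\times 6$ table whose cells are the base points.
Then the third and the fourth members define two orthogonal Latin squares of
order $6$. By Tarry's theorem no such pair exists (see~\cite{Stinson}).
In the two remaining cases $k=e+1$.
\end{proof}

\section{The number of planes}\label{section:planes}

In this section $X=\{F=0\}\subset\P^4$ is a hypersurface of degree $d\ge 3$
with isolated singularities that is not a cone. Note that $F$ is irreducible.
We put $e=d-1$.

Let $\Pi\subset X$ be a plane. Choose coordinates $x_0,x_1,x_2,z,w$ such that
$\Pi=\{z=w=0\}$, and write
\begin{equation}\label{eq:F}
F\equiv zA(x_0,x_1,x_2)+wB(x_0,x_1,x_2)\mod (z,w)^2.
\end{equation}
The set
$$\Sigma=\Pi\cap\Sing(X)=\{A=B=0\}\subset\Pi$$
is finite. Hence $A$ and $B$ span a pencil $\PP_\Pi$ of curves of degree $e$
without fixed components, and $|\Sigma|\le e^2$.

For $t=(\lambda:\mu)\in\P^1$ let $H_t$ be the hyperplane $\mu z=\lambda w$.
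It cuts out on $X$ the divisor $\Pi+S_t$, where $S_t$ is a surface of degree
$e$. By~\eqref{eq:F} the plane $\Pi$ cuts out on $S_t$ the member
$$C_t=\{\lambda A+\mu B=0\}$$
of $\PP_\Pi$.

Any two planes in $\P^4$ meet. We say that a plane $\Pi'\subset X$ is
\emph{adjacent} to $\Pi$ if $\Pi'\cap\Pi$ is a line, and \emph{transversal}
to $\Pi$ if $\Pi'\cap\Pi$ is a point. In the latter case the two planes span
$\P^4$, so $X$ is singular at their common point. Thus this point lies
in $\Sigma$.

\begin{lemma}\label{lemma:adjacent}
A line $l\subset\Pi$ is contained in at most $m(l)$ planes adjacent to $\Pi$.
In particular, there are at most $v(\PP_\Pi)$ such planes.
\end{lemma}
\begin{proof}
An adjacent plane through $l$ spans a hyperplane $H_t$ together with $\Pi$.
It is a component of $S_t$, so $l\subset C_t$, and this determines $t$.
Each component of $S_t$ through $l$ adds at least $1$ to the multiplicity of $l$
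in $C_t$.
\end{proof}

\begin{lemma}\label{lemma:degenerate}
Assume that $\PP_\Pi$ is degenerate. Then $X$ contains at most $d(d-1)$ planes.
\end{lemma}
\begin{proof}
The pencil has a single base point $p$, and all lines in its members pass
through $p$. By Lemma~\ref{lemma:adjacent} and the remark before it, every plane
on $X$ passes through $p$. Choose coordinates $y_0,\ldots,y_4$ with
$p=(1:0:0:0:0)$, and write
$$F=\sum_j y_0^{d-j}F_j(y_1,\ldots,y_4).$$
The planes on $X$ correspond to the lines in $\P^3$ on which all the forms $F_j$
vanish. Since $X$ is not a cone, we have $F_i\neq 0$ for some $i\le d-1$.
Each of our lines lies on a surface $\{P=0\}$, where $P$ is an irreducible
factor of $F_i$. Since $F$ is irreducible, some $F_j$ is not divisible by $P$.
So this surface contains at most $d\cdot\deg P$ of our lines.
Summing over $P$ gives the assertion.
\end{proof}

\begin{lemma}\label{lemma:transversal}
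Assume that $\PP_\Pi$ is not degenerate. Then at most
$3e(e-2)+2|\Sigma|$ planes on $X$ are transversal to $\Pi$.
\end{lemma}
\begin{proof}
Let $\Pi_1,\ldots,\Pi_r$ be distinct transversal planes. No hyperplane $H_t$
contains $\Pi_i$. So $\Pi_i\cap H_t$ is a line that meets $\Sigma$.
It is not contained in $\Pi$, and hence lies on $S_t$.

If $\Pi_i\cap H_t=\Pi_j\cap H_t$ for some $i\neq j$, then $H_t$ is spanned by
$\Pi$ and the line $\Pi_i\cap\Pi_j$. So for general $t$ our $r$ lines are
distinct. For general $t$ the curve $C_t$ is reduced by Bertini's theorem, and
it contains no lines by Lemma~\ref{lemma:pencil}. Now apply
Corollary~\ref{corollary:lines-through-points} to the surface $S_t\subset H_t$.
\end{proof}

\begin{corollary}\label{corollary:bound}
The threefold $X$ contains at most $5d(d-2)$ planes. If equality holds, then for
every plane $\Pi\subset X$ the pencil $\PP_\Pi$ has $e^2$ distinct base points,
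one has $v(\PP_\Pi)=6e-6$, and each line in a member of $\PP_\Pi$ lies in
exactly one plane adjacent to $\Pi$.
\end{corollary}
\begin{proof}
Take any plane $\Pi\subset X$. If $\PP_\Pi$ is degenerate, then by
Lemma~\ref{lemma:degenerate} the number of planes is at most
$d(d-1)<5d(d-2)$. Otherwise by Lemmas~\ref{lemma:adjacent},
\ref{lemma:transversal} and~\ref{lemma:pencil} it is at most
\begin{align*}
1+v(\PP_\Pi)+3e(e-2)+2|\Sigma|&\le 1+(6e-6)+3e(e-2)+2e^2\\
&=5(e^2-1)=5d(d-2).
\end{align*}
If $X$ contains exactly $5d(d-2)$ planes, then all the inequalities used here
are equalities. In this case $m(l)\le 1$ for every line $l\subset\Pi$ by
Lemma~\ref{lemma:pencil}, which gives the last assertion.
\end{proof}

We turn to the case of equality. If $p\in X$ is a node, then the planes on $X$
through $p$ lie in the tangent cone at $p$. So they correspond to lines on a
smooth quadric surface, and split into two \emph{families} according to its
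rulings. Two of them are adjacent if they are in different families, and
transversal otherwise.

\begin{lemma}\label{lemma:equality}
Assume that $X$ contains $5d(d-2)$ planes. Then $d=3$ or $d=4$. Every singular
point of $X$ that lies on one of these planes is a node, and each of the two
families at this node consists of exactly $d$ planes.
\end{lemma}
\begin{proof}
The first assertion follows from Corollary~\ref{corollary:bound} and
Lemma~\ref{lemma:extremal-pencil}. Let $p$ be a singular point of $X$ on a plane
$\Pi\subset X$. The curves $A=0$ and $B=0$ meet transversally at $p$.
By~\eqref{eq:F}, in suitable affine coordinates the quadratic part of $F$ at $p$
is $zx+wy+R(z,w)$ with a quadratic form $R$. It is nondegenerate,
so $p$ is a node.

By Lemma~\ref{lemma:extremal-pencil} and Corollary~\ref{corollary:bound}
exactly $e+1=d$ planes adjacent to $\Pi$ pass through $p$. They form the family
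that does not contain $\Pi$. Applying the same argument to one of them, we see
that the other family also consists of $d$ planes.
\end{proof}

\begin{lemma}\label{lemma:cubic}
Assume that $d=3$ and $X$ contains $15$ planes. Then $X$ is projectively
equivalent to the Segre cubic.
\end{lemma}
\begin{proof}
Let $(1:0:0:0:0)$ be a node that lies on a plane of $X$, and write
$F=y_0F_2+F_3$, where $F_j$ is a form of degree $j$ in $y_1,\ldots,y_4$. The form
$F_3$ is not divisible by $F_2$. By Lemma~\ref{lemma:equality} it cuts out three
lines of each ruling on the smooth quadric $F_2=0$. The group
$\PGL_2\times\PGL_2$ acts transitively on such configurations. The configuration
determines $F_3$ up to a scalar and up to adding a multiple of $F_2$, and this
ambiguity is absorbed by a change of the coordinate $y_0$. So $X$ is unique up to
projective equivalence. The Segre cubic satisfies our assumptions, and the
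assertion follows.
\end{proof}

To treat quartics we use the following result.

\begin{theorem}[see~\cite{JSV}]\label{theorem:Burkhardt}
A nodal quartic threefold with $45$ nodes is projectively equivalent to the
Burkhardt quartic.
\end{theorem}

\begin{lemma}\label{lemma:quartic}
Assume that $d=4$ and $X$ contains $40$ planes. Then $X$ is projectively
equivalent to the Burkhardt quartic.
\end{lemma}
\begin{proof}
Let $\Omega$ be the set of singular points of $X$ that lie on its planes.
By Corollary~\ref{corollary:bound} each plane contains $9$ points of $\Omega$.
By Lemma~\ref{lemma:equality} each point of $\Omega$ is a node and lies on $8$
planes. Hence $|\Omega|=40\cdot 9/8=45$. By Theorem~\ref{theorem:Burkhardt} it is
enough to show that $\Sing(X)=\Omega$.

Let $p=(1:0:0:0:0)\in\Omega$, and write $F=y_0^2F_2+y_0F_3+F_4$. The cubic form
$F_3$ vanishes on four lines of one ruling of the quadric $F_2=0$, so it is
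divisible by $F_2$. After a change of $y_0$ we get
$$F=y_0^2F_2+F_4.$$
The surface $\{F_2=F_4=0\}\subset\P^4$ has degree $8$, so it is the union of the
$8$ planes through $p$. At a singular point of $X$ we have $y_0F_2=0$ and $F=0$.
Therefore $\Sing(X)\setminus\Omega$ is contained in the hyperplane
$M_p=\{y_0=0\}$. The reflection $r_p\in\GL_5(\C)$ that changes the sign of $y_0$
preserves $F$, and its eigenspaces correspond to $p$ and $M_p$.

We claim that the group $\Gamma$ generated by all $r_p$, $p\in\Omega$, is
finite. It permutes $\Omega$. Suppose that $g\in\Gamma$ fixes every point of
$\Omega$. The nine points of $\Omega$ on a plane of $X$ are the base points of a
pencil of cubics without fixed components. So no four of them are collinear, and
hence some four of them are in general position. Thus $g$ acts by a scalar on the
three-dimensional vector space underlying each plane of $X$. Two transversal
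planes meet and span $\P^4$, so $g$ is a scalar. Since $g$ preserves $F$, we
have $g^4=1$. This proves the claim.

Choose a $\Gamma$-invariant positive definite Hermitian form on $\C^5$.
Then $M_p$ is the orthogonal complement of $p$. Since $\Omega$ spans $\P^4$, the
hyperplanes $M_p$ have no common point. So $\Sing(X)\setminus\Omega$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
The bound is given by Corollary~\ref{corollary:bound}. The Segre cubic and the
Burkhardt quartic attain it. By Lemmas~\ref{lemma:equality}, \ref{lemma:cubic}
and~\ref{lemma:quartic} no other threefold does.
\end{proof}

\begin{remark}
The proof of the inequality uses only one plane. It applies to every
hypersurface $X\subset\P^4$ of degree $d\ge 3$ that is not a cone and contains a
plane meeting $\Sing(X)$ in a finite set. Such a hypersurface is automatically
irreducible.
\end{remark}

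\section{Some examples}\label{section:examples}

\begin{example}\label{example:cones}
The cone over a smooth surface $S\subset\P^3$ of degree $d\ge 3$ has one
singular point, and its planes correspond to the lines on $S$.
There are smooth surfaces of degrees $3$, $4$, $5$, $6$, $8$ and $12$ with $27$,
$64$, $85$, $180$, $352$ and $864$ lines (see~\cite{YuZhu} for the quintic
and~\cite{BoissiereSarti} for the others). The corresponding values of $5d(d-2)$
are $15$, $40$, $75$, $120$, $240$ and $600$. So cones have to be excluded in
Theorem~\ref{maintheorem}.
\end{example}

\begin{remark}
A hypersurface with a smooth hyperplane section has isolated singularities.
Hence Theorem~\ref{maintheorem} can be read as a statement about extensions of
surfaces. Let a smooth surface $S$ of degree $d\ge 3$ be a hyperplane section of
a hypersurface $X\subset\P^4$. If more than $5d(d-2)$ lines on $S$ are cut out by
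planes on $X$, then $X$ is a cone over $S$.
\end{remark}

\begin{example}[{cf.~\cite{Hirzebruch}}]\label{example:polygon}
Let $f(x,y)$ be the product of the equations of $d\ge 3$ pairwise non-parallel
lines in $\C^2$ that are not all concurrent. Let $X\subset\P^4$ be the closure of
the hypersurface
$$f(x,y)=f(z,w).$$
The top degree part of $f$ has no multiple factors, so the section of $X$ by the
hyperplane at infinity is smooth. Thus $X$ has isolated singularities. It has
more than one singular point, so it is not a cone. Each ordered pair of our lines
gives a plane on $X$, and we get $d^2$ planes.

If $d$ is odd, we may take the sides of a regular $d$-gon. Then the graphs of its
$2d$ symmetries also lie on $X$, which gives $d^2+2d$ planes. For $d=3$ this is
the Segre cubic.
\end{example}

\begin{example}[{see~\cite{vanStraten}}]\label{example:quintic}
Van Straten's quintic
$$\sigma_1=\sigma_5+\sigma_2\sigma_3=0$$
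is nodal and has $130$ nodes. It contains the $15$ planes that are obtained by
permuting coordinates from the plane of points $(a:-a:b:-b:c:-c)$, since
$\sigma_1=\sigma_3=\sigma_5=0$ on them. Let $\omega$ be a primitive cubic root of
unity. On the plane of points
$$(a+b:a+\omega b:a+\omega^2b:-a+c:-a+\omega c:-a+\omega^2c)$$
we have $\sigma_1=0$, $\sigma_2=-3a^2$, $\sigma_3=b^3+c^3$ and
$\sigma_5=3a^2(b^3+c^3)$. So this plane also lies on the quintic, and its orbit
under permutations consists of $40$ planes. Together with
Theorem~\ref{maintheorem} this shows that the maximal number of planes on a nodal
quintic threefold is at least $55$ and at most $74$.
\end{example}

\end{document}
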